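\documentclass[11pt,letterpaper]{article}
\usepackage[margin=0.75in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newcommand{\eps}{\varepsilon}
\newcommand{\bx}{{\bf x}}
\newcommand{\bk}{{\bf k}}
\newcommand{\bv}{{\bf v}}
\newcommand{\ba}{{\bf a}}
\newcommand{\bb}{{\bf b}}
\newcommand{\bc}{{\bf c}}
\newcommand{\bd}{{\bf d}}
\newcommand{\Rea}{\operatorname{Re}}
\newcommand{\Ima}{\operatorname{Im}}

\begin{document}

\title{Chaotic spin-dependent Bohm trajectories for hydrogen eigenstates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Bohm trajectories generated by the Pauli current are known to be periodic
for the standard hydrogen orbitals. It is proved here that every shell
$n\geq2$ contains a nonempty open set of eigenstates whose flow is chaotic, in
the sense of positive topological entropy. The threshold $n=2$ is sharp. In
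that shell, chaos occurs for almost every direction of perturbation of the
$2s$ state, and is impossible without the spin term. Chaotic eigenstates are
also found in the $2S_{1/2}$-$2P_{1/2}$ level of the Dirac equation. Finally,
a random eigenstate of the $n$th shell is shown to be chaotic with probability
tending to one as $n\to\infty$.
\end{abstract}

\section{Introduction}

Bohm's causal interpretation \cite{Bo52} assigns the momentum $\nabla S$ to a
particle with wavefunction $\psi=|\psi|e^{iS}$. (Atomic units are used.) For an
electron with constant spin vector ${\bf s}$, consistency with Dirac theory
requires the further term $\nabla\log|\psi|^2\times{\bf s}$ \cite{GuHe,Ho99}.
We take ${\bf s}=\frac12\bk$, where $\bk$ is the unit vector along the
$z$-axis. Away from the nucleus and the nodes of $\psi$, the law of motion is
then
\begin{equation}\label{law}
\frac{d\bx}{dt}=\bv[\psi]=\nabla S+\nabla\log|\psi|\times\bk .
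\end{equation}
By the $n$th {\em shell} we mean the $n^2$-dimensional eigenspace of the
hydrogen hamiltonian with energy $-1/(2n^2)$. For a state in a shell,
Eq.~\eqref{law} is autonomous.

Colijn and Vrscay \cite{CV02} analyzed Eq.~\eqref{law} for the $1s$, $2s$,
$2p_0$, $2p_{\pm1}$, $2p_x$ and $2p_y$ states. They found only periodic orbits
and stationary points, and concluded that the motion in the ground and first
excited states is regular without exception. In \cite{CV03} they obtained
circular orbits for the Pauli and Dirac eigenstates of total angular momentum,
and proposed the study of linear combinations.

Work on Bohmian chaos has mostly concerned spinless particles and moving
nodes; see, for example, \cite{WP,TEC}. The closest result for stationary
states is that of Cesa, Martin and Struyve \cite{CMS}, who found numerically
that eigenstates of the three-dimensional harmonic oscillator can have chaotic
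spinless trajectories. We know of no earlier proof of chaos for a hydrogen
eigenstate, with or without spin.

We shall call a vector field {\em chaotic} if there is a compact set $K$ in its
domain with the following property: the field, and every field sufficiently
$C^1$-close to it on $K$, has a compact invariant subset of $K$ on which the
flow has positive topological entropy. A state is chaotic if its velocity field
is. The set $K$ must therefore avoid the nucleus and the nodes, and the
property persists under $C^2$-small changes of $\psi$ on $K$.

In Section 2, we exhibit chaotic states in every shell $n\geq 2$ (Theorem
\ref{main}). The simplest is
\begin{equation}\label{simplest}
\psi_{2s}+\eps\,(\psi_{2p_x}+i\psi_{2p_z}),\qquad \eps>0\ \text{small}.
\end{equation}
Thus the regularity found in \cite{CV02} does not extend to the whole first
excited shell. In Section 3, we obtain the corresponding result for the Dirac
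equation (Theorem \ref{dirac}). In Section 4, we show that chaos is typical of
highly excited shells (Theorem \ref{random}).

The underlying mechanism is scattering on a resonance, which is well known in
the theories of adiabatic invariants and chaotic advection \cite{CFP,NV,VNM}.
We prove the estimates that we need. They are converted into a topological
horseshoe \cite{KY} by the method of stretching along paths \cite{PZ}.

\section{Spin-dependent trajectories in the excited shells of hydrogen}

\subsection{The qualitative picture}

The velocity \eqref{law} is additive over products,
$\bv[\psi_1\psi_2]=\bv[\psi_1]+\bv[\psi_2]$. Let $(r,\theta,\phi)$ be
spherical coordinates and let $\varrho=r\sin\theta$. Then
\begin{equation}\label{factors}
\bv[e^{-r/n}]=\frac{\bk\times\hat r}{n},\qquad \bv[x+iy]=0,\qquad
\bv[x-iy]=-\frac{2}{\varrho}\,\hat\phi .
\end{equation}
For $P=A+iB$ with $A$ and $B$ real,
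\begin{equation}\label{current}
|P|^2\,\bv[P]=A\nabla B-B\nabla A+(A\nabla A+B\nabla B)\times\bk .
\end{equation}

For a real state, $z$ and $|\psi|$ are constants of the motion, and for a state
$\psi_{nlm}$ the velocity is azimuthal \cite{CV02,CV03}. In particular, the
shell $n=1$ has no chaotic state. The shell $n=2$ would have none either if the
spin term were omitted.

\begin{proposition}\label{spinless}
For every state with $n=2$, the flow $d\bx/dt=\nabla S$ has zero topological
entropy on every compact invariant set in its domain.
\end{proposition}

\begin{proof}
Up to a constant factor, $\psi=e^{-r/2}(A+iB)$ with
$A=c_0(2-r)+\ba\cdot\bx$ and $B=\bb\cdot\bx$, where $c_0,\ba,\bb$ are real. If
$\bb=0$, the electron is at rest. Otherwise the trajectories are those of
$A\nabla B-B\nabla A$. This field is unchanged when $\ba$ is replaced by its
component orthogonal to $\bb$, so it is reversed by reflection in the plane
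$B=0$. A trajectory that meets this plane twice is therefore closed.

Along a recurrent nonstationary trajectory, $dS/dt=|\nabla S|^2$ forces the
phase to increase without bound. The trajectory meets $B=0$ whenever the phase
is a multiple of $\pi$, so it is periodic. By Poincar\'e recurrence, every
ergodic measure is carried by a periodic orbit or a stationary point. The
variational principle \cite{Wa} completes the proof.
\end{proof}

We now restore the spin term. For $n\geq2$, let $r_0=n(n-1)$ and consider
\begin{equation}\label{family}
\psi_\eps=(x+iy)^{n-2}e^{-r/n}P,\qquad P=r_0-r+\eps\,\bc\cdot\bx,\qquad
\bc=\ba+i\bb\in\mathbb C^3 .
\end{equation}
For $n=2$ and any $\bc$, this is the $2s$ state with an admixture of $2p$
states. For $n\geq3$ we require $c_2=ic_1$. Then $\psi_\eps$ is a combination of
$\psi_{n,n-2,n-2}$, $\psi_{n,n-1,n-2}$ and $\psi_{n,n-1,n-1}$, and so lies in
the $n$th shell.

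Put $D=r_0-r$ and $\bd=\bb+\ba\times\bk$. Eqs.~\eqref{factors} and
\eqref{current} give
\begin{equation}\label{expansion}
|P|^2\,\bv[\psi_\eps]=\Big(\frac{|P|^2}{n}+\Rea P\Big)\bk\times\hat r
+\eps\,[\,D\,\bd+(\bb\cdot\bx)\,\hat r\,]+O(\eps^2).
\end{equation}
Suppose that $b_3\neq0$, and define a new time by
$d\tau=\eps r_0b_3\,dt/|P|^2$. With $e_\phi=(\cos\phi,\sin\phi)$, the equations
of motion take the form
\begin{equation}\label{spherical}
\begin{split}
dr/d\tau&=\cos\theta+\sin\theta\;p(r)\cdot e_\phi+O(\eps),\\
d\theta/d\tau&=-\Lambda'(r)\sin\theta+\cos\theta\;q(r)\cdot e_\phi+O(\eps),\\
\eps\,d\phi/d\tau&=\Omega(r)+O(\eps).
\end{split}
\end{equation}
Here, with $\perp$ denoting the $xy$ part of a vector,
\begin{equation}\label{data}
\Lambda=\log r-\frac r{r_0},\quad
\Omega=\frac{(r_0-r)(n^2-r)}{n r_0b_3\,r},\quad
p=\frac1{b_3}\Big(\bd-\frac r{r_0}\,\ba\times\bk\Big)_{\!\perp},\quad
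q=\frac{\Lambda'}{b_3}\,\bd_\perp .
\end{equation}

The electron revolves rapidly about the $z$-axis while it drifts around a closed
curve $\varrho e^{-r/r_0}=\text{constant}$ in the meridional half-plane. The
revolution stops on the spheres $r=r_0$ and $r=n^2$. On the second sphere the
electron is displaced to a neighbouring drift curve, by an amount of order
$\sqrt\eps$ that depends on $\phi$. This displacement changes the value of
$\phi$ at the next passage by an amount of order $1/\sqrt\eps$. We now make
this picture precise.

\subsection{Detailed dynamics of the passages through resonance}

Let $y$ range over an open subset of the plane, let $\phi$ be an angle, and
consider a smooth system
\begin{equation}\label{slowfast}
\frac{dy}{d\tau}=F(y,\phi)+O(\eps),\qquad
\eps\frac{d\phi}{d\tau}=\Omega(y)+O(\eps),
\end{equation}
with remainders that are uniform on compact sets. Write $F=\bar F+\tilde F$,
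where $\bar F$ is the average over $\phi$. Suppose that the averaged system
$dy/d\tau=\bar F$ has a first integral $I$, and a periodic orbit $\Gamma$ on
which $I=I_0$ and $\nabla I\ne0$. The neighbouring level curves $\Gamma_I$ are
then periodic as well. We call a zero $y_k$ of $\Omega$ on $\Gamma$ a
{\em crossing}, and assume the following.
\begin{enumerate}
\item[(A)] At every crossing, $\nabla\Omega\cdot F(y_k,\phi)\neq0$ for all
$\phi$.
\end{enumerate}
Averaging gives $\nabla\Omega\cdot\bar F\ne0$ there, so the crossings are
transversal and finite in number.

At a crossing, let $\varphi(\sigma)$ solve
\begin{equation}\label{inner}
\varphi''=\nabla\Omega\cdot F(y_k,\varphi),\qquad
\varphi(0)=\phi,\quad\varphi'(0)=0 .
\end{equation}
This solution is even, and $|\varphi'|\geq\text{const}\,|\sigma|$ by (A). For a
smooth function $h(y,\phi)$ with zero average over $\phi$, define
\begin{equation}\label{jump}
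J_k[h](\phi)=\int_0^\infty h(y_k,\varphi(\sigma))\,d\sigma .
\end{equation}
Choose a periodic $H$ with $\partial_\phi H=h$. The integrand equals
$(H/\varphi')'+H\varphi''/\varphi'^2$, so the range $\sigma>M$ contributes
$O(1/M)$, uniformly. The integral therefore converges, and is continuous in
$\phi$ and in any parameters.

We abbreviate $J_k=J_k[\nabla I\cdot\tilde F]$. A crossing is {\em passive} if
$\nabla I\cdot\tilde F(y_k,\phi)=0$ for all $\phi$, and {\em active} if $J_k$
takes both signs. For an active crossing $y_k$, let $\Theta_k(I)$ be the
integral $\int\Omega\,d\tau$ along $\Gamma_I$, from the zero of $\Omega$ near
$y_k$ to the zero near the next active crossing. If only one crossing is
active, this is the integral over a full period. Our remaining assumptions are
these.
\begin{enumerate}
\item[(B)] Every crossing is passive or active, and at least one is active.
\item[(C)] $\Theta_k'(I_0)\neq0$ for every active crossing.
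\end{enumerate}

There is a simple test for activity. Suppose that at $y_k$
\begin{equation}\label{test}
\nabla I\cdot\tilde F=C\cos(\phi-\phi_1),\qquad
\nabla\Omega\cdot F=\mu\,[1+\lambda\cos(\phi-\phi_2)],\qquad C\mu\neq0 .
\end{equation}
Rescaling $\sigma$ reduces to the case $\mu=\pm1$. For $\lambda=0$, $J_k$ is then
the Fresnel integral $C\sqrt{\pi/2}\,\cos(\phi-\phi_1\pm\pi/4)$. By continuity
and compactness in $(\phi_1,\phi_2)$, there is an absolute constant
$\lambda_0\in(0,1)$ such that the crossing is active whenever
$|\lambda|<\lambda_0$.

\begin{proposition}\label{criterion}
Under {\rm(A)--(C)}, the system \eqref{slowfast} is chaotic for all
sufficiently small $\eps>0$. The set $K$ is independent of $\eps$ and contains
no zero of the field. The entropy is at least $c\log(1/\eps)$ for some $c>0$.
The system remains chaotic under any smooth change of time with $dt/d\tau\ne0$
on $K$, the entropy bound being divided by $\max_K|dt/d\tau|$.
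\end{proposition}

\begin{proof}
Let $K$ be the product of the $\phi$-circle with a thin closed annulus of
curves $\Gamma_I$ around $\Gamma$. By (A), there are $c_0,\delta>0$ such that,
for small $\eps$,
\begin{equation}\label{monotone}
|d\Omega/d\tau|\geq c_0\quad\text{at all points of $K$ where }|\Omega|\le\delta .
\end{equation}
At the other points of $K$ we have $d\phi/d\tau\ne0$, so the field has no zero
in $K$. Let $T$ be twice the period of $\Gamma$. We consider trajectory
segments in $K$ of duration at most $T$. By \eqref{monotone}, such a segment
traverses the zone $|\Omega|\leq\delta$ monotonically. It does so a bounded
number of times, because $d\Omega/d\tau$ is bounded.

\medskip\noindent{\em Step 1: averaging.}
Let $h$ and $H$ be as above. Where $\Omega\neq0$,
\[
\frac{d}{d\tau}\Big(\frac{\eps H}{\Omega}\Big)=h+O\Big(\frac{\eps}{\Omega^2}\Big).
\]
Let $0<M\sqrt\eps\leq\delta$. On a piece of the segment where
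$|\Omega|\geq M\sqrt\eps$, Eq.~\eqref{monotone} gives
$\int\Omega^{-2}d\tau=O(1/(M\sqrt\eps))$. On such a piece, therefore,
\begin{equation}\label{outer}
\Big|\int h\,d\tau\Big|\leq C\sqrt\eps/M,
\end{equation}
with $C$ independent of $M$ and $\eps$. The time spent in
$|\Omega|\le\sqrt\eps$ is $O(\sqrt\eps)$. Taking $M=1$, we conclude that
$\int h\,d\tau=O(\sqrt\eps)$ over any segment.

Apply this to $h=\nabla I\cdot\tilde F$ and to $h=\nabla\vartheta\cdot\tilde F$,
where $\vartheta$ is an angle variable on the annulus such that
$\bar F\cdot\nabla\vartheta$ depends only on $I$. It follows that a trajectory
starting with $I-I_0=O(\sqrt\eps)$ stays within $O(\sqrt\eps)$ of the averaged
motion on $\Gamma$ for a time $T$. In particular it remains in the interior of
$K$. Let $\Sigma_k$ be the component of $\{\Omega=0\}$ in $K$ that lies over
$y_k$, with coordinates $(I,\phi)$. By \eqref{monotone}, the trajectory meets
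the $\Sigma_k$ transversally and in cyclic order, at distance $O(\sqrt\eps)$ in
$y$ from the $y_k$.

\medskip\noindent{\em Step 2: a single passage.}
Suppose that the trajectory meets $\Sigma_k$ at time $\tau_k$ with angle
$\phi_k$. In the variables $\sigma=(\tau-\tau_k)/\sqrt\eps$ and
$w=\Omega/\sqrt\eps$, we have on any fixed interval $|\sigma|\leq M$
\[
d\phi/d\sigma=w+O(\sqrt\eps),\qquad
dw/d\sigma=\nabla\Omega\cdot F(y_k,\phi)+O(\sqrt\eps).
\]
By Gronwall's inequality, $\phi$ converges there to the solution of
\eqref{inner}, uniformly in $\phi_k$. Outside these intervals
$|\Omega|\geq c_0M\sqrt\eps$, so \eqref{outer} applies. Let $\eps\to0$ and then
$M\to\infty$. Since the solution of \eqref{inner} is even, we obtain the
following rule for a segment that begins and ends on the sections. Each arrival
at $\Sigma_k$, and each departure from it, contributes
$\sqrt\eps\,J_k[h](\phi_k)$ to $\int h\,d\tau$, and the total error is
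uniformly $o(\sqrt\eps)$.

\medskip\noindent{\em Step 3: the transit map.}
Let $y_k$ be active and let $y_l$ be the next active crossing. Let the
trajectory through $(I,\phi)\in\Sigma_k$ next reach $\Sigma_l$ at
$(I_+,\phi_+)$, the angle being followed continuously. Take
$h=\nabla I\cdot\tilde F$. The passive crossings contribute nothing, so
\begin{equation}\label{action}
I_+-I=\sqrt\eps\,[J_k(\phi)+J_l(\phi_+)+o(1)].
\end{equation}

To find $\phi_+$, define $\Phi(y)$ on the universal cover of the annulus by
$\bar F\cdot\nabla\Phi=\Omega$, with $\Phi=0$ on the initial section. Then
$\Phi=\Theta_k(I)$ on the final section. At every crossing
$\bar F\cdot\nabla\Phi=0$, so $\nabla\Phi$ is a multiple of $\nabla I$ there.
The multiple is $0$ at the initial crossing and $\Theta_k'(I_0)$ at the final
one. Step 2 with $h=\nabla\Phi\cdot\tilde F$ now gives
\begin{equation}\label{phase}
\eps(\phi_+-\phi)=\Theta_k(I_+)-\int\nabla\Phi\cdot\tilde F\,d\tau+O(\eps)
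=\Theta_k(I_+)-\sqrt\eps\,\Theta_k'(I_0)J_l(\phi_+)+o(\sqrt\eps).
\end{equation}

On each active section $\Sigma_k$, replace $I$ by the continuous coordinate
$u=(I-I_0)/\sqrt\eps-J_k(\phi)$. Eqs.~\eqref{action} and \eqref{phase} become
\begin{equation}\label{map}
u_+=u+2J_k(\phi)+o(1),\qquad
\phi_+=\phi+\frac{\Theta_k(I_0)}{\eps}
+\frac{\Theta_k'(I_0)\,u_++o(1)}{\sqrt\eps},
\end{equation}
uniformly for bounded $u$. Apart from the errors, this is a map of Chirikov
type \cite{Ch} with a large parameter.

\medskip\noindent{\em Step 4: the horseshoe.}
By activity, we can fix $u_0>0$ and closed intervals $\Delta_k$ of length less
than $2\pi$ such that $2J_k\geq3u_0$ at one end of $\Delta_k$ and
$2J_k\leq-3u_0$ at the other. Let
\[
R_k=\{|u|\leq u_0,\ \phi\in\Delta_k\}\subset\Sigma_k .
\]
We say that a path in $R_k$ {\em spans} it if it joins the two sides on which
$\phi$ is an endpoint of $\Delta_k$.

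By \eqref{map}, $u_+>u_0$ at one end of a spanning path and $u_+<-u_0$ at the
other. There is thus a subpath on which $u_+$ stays in $[-u_0,u_0]$ and runs
from one endpoint to the other. Along it, $\phi_+$ covers the interval with
centre $\Theta_k(I_0)/\eps$ and length $u_0|\Theta_k'(I_0)|/\sqrt\eps$. Let
$Z_k$ be the set of integers $m$ for which $\Delta_l+2\pi m$ lies in this
interval. It is independent of the path and has at least $c'/\sqrt\eps$
elements, with $c'>0$. For each $m\in Z_k$, a further subpath is mapped onto a
spanning path of $R_l$ with $\phi_+\in\Delta_l+2\pi m$.

By induction, every finite sequence of winding numbers $m$, chosen from the
successive sets $Z_k$, is realized by a trajectory through the successive
rectangles. By compactness, so is every doubly infinite sequence. These
trajectories form a compact invariant set. The intervals $\Delta_l+2\pi m$ are
disjoint, so the sequence depends continuously on the point of the section.
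The transit map on this set therefore has entropy at least
$\log(c'/\sqrt\eps)$. Each transit takes a time at most $T$, so the flow has
entropy at least $T^{-1}\log(c'/\sqrt\eps)$.

Now fix $\eps$. By transversality, the transit maps on the $R_k$ change
uniformly little under a $C^1$-small change of the field. The inequalities
used in this step hold with room to spare, so the construction persists. A
change of time only rescales the transit times or reverses the flow.
\end{proof}

\subsection{Chaotic eigenstates}

For systems of the form \eqref{spherical}, assumptions (A)--(C) can be checked
on the drift curves that pass close to the $z$-axis.

\begin{proposition}\label{radial}
Let $\Lambda,\Omega,p,q$ in \eqref{spherical} be real analytic on an interval
$(r_1,r_2)$, possibly unbounded. Suppose that
\begin{enumerate}
\item[{\rm(a)}] $\Lambda''<0$, and $\Lambda\to-\infty$ at both ends;
\item[{\rm(b)}] $\Omega$ has finitely many zeros, all simple, and
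$\int\Omega\,dr$ diverges at both ends;
\item[{\rm(c)}] the pair $(q,\Lambda'p)$ is nonzero at exactly one zero $r_*$
of $\Omega$.
\end{enumerate}
Then the conclusions of Proposition \ref{criterion} hold.
\end{proposition}

\begin{proof}
Take $y=(r,\theta)$. The averaged field
$\bar F=(\cos\theta,-\Lambda'\sin\theta)$ has the first integral
$I=e^{\Lambda}\sin\theta$. By (a), $\log I$ is strictly concave and tends to
$-\infty$ at the boundary. Its level curves below the maximum are therefore
periodic orbits.

For small $I$, the orbit crosses each zero of $\Omega$ twice, with
$\sin\theta=Ie^{-\Lambda}$ small. At these points
\[
\nabla\Omega\cdot F=\Omega'\cos\theta\,(1+\tan\theta\;p\cdot e_\phi),\qquad
\nabla I\cdot\tilde F=e^{\Lambda}(q\cos^2\theta+\Lambda'p\sin^2\theta)\cdot e_\phi .
\]
Hence (A) holds for small $I$. By (c), the crossings with $r\neq r_*$ are
passive. At the two crossings with $r=r_*$, the vector
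$q\cos^2\theta+\Lambda'p\sin^2\theta$ is nonzero for all small $I>0$. They are
active by the test \eqref{test}, which proves (B).

Let $r_-$ and $r_+$ be the extreme values of $r$ on $\Gamma_I$. The two
functions $\Theta_k$ are
\[
2\int_{r_-}^{r_*}\frac{\Omega\,dr}{\sqrt{1-I^2e^{-2\Lambda}}}
\qquad\text{and}\qquad
2\int_{r_*}^{r_+}\frac{\Omega\,dr}{\sqrt{1-I^2e^{-2\Lambda}}}.
\]
They are analytic for small $I>0$, being integrals along an analytic flow
between transversal sections. As $I\to0$, we have $r_-\to r_1$ and
$r_+\to r_2$. The weight $(1-I^2e^{-2\Lambda})^{-1/2}$ is at least $1$ and tends
to $1$ on compact subintervals, and $\Omega$ has constant sign near each end. By
(b), both integrals are unbounded, hence nonconstant. The zeros of their
derivatives are thus isolated, and (C) holds for every other small $I_0$.
\end{proof}

\begin{theorem}\label{main}
Let $n\geq2$, and let $\bc\in\mathbb C^3$ satisfy $\Ima c_3\neq0$ and
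$(c_1,c_2)\neq(0,0)$, with $c_2=ic_1$ if $n\geq3$. For all sufficiently small
$\eps>0$, the hydrogen eigenstate \eqref{family} is chaotic, with topological
entropy at least $C\eps\log(1/\eps)$, where $C=C(n,\bc)>0$. Consequently:
\begin{enumerate}
\item[{\rm(i)}] The chaotic states form a nonempty open subset of the $n$th
shell if and only if $n\geq2$.
\item[{\rm(ii)}] If $n=2$ and $\bc$ is uniformly distributed on the unit sphere
of $\mathbb C^3$, the probability that $\psi_\eps$ is chaotic tends to $1$ as
$\eps\to0$.
\end{enumerate}
\end{theorem}

\begin{proof}
The functions \eqref{data} satisfy (a) and (b) on $(0,\infty)$, the zeros of
$\Omega$ being $r_0$ and $n^2$. At $r_0$, both $\Lambda'$ and $q$ vanish. At
$r_*=n^2$ we have $\Lambda'\neq0$. There $p=q=0$ would give $\bd_\perp=0$ and
$\ba\times\bk=0$, hence $c_1=c_2=0$. So (c) holds and Proposition \ref{radial}
applies.

The set $K$ avoids the $z$-axis. It also avoids the zeros of $P$, since the
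field \eqref{expansion} vanishes at them. Thus $dt/d\tau$ is smooth, nonzero
and $O(1/\eps)$ on $K$, which gives the first assertion. Statement (i) follows
because chaos is an open property and the ground state has circular orbits.
Statement (ii) follows by dominated convergence, since almost every $\bc$
satisfies the hypotheses.
\end{proof}

In summary, chaos begins in the first excited shell, where by Proposition
\ref{spinless} it requires the spin term. The state \eqref{simplest} is the
case $\bc=(1,0,i)$. Up to normalization, every $n=2$ state near $\psi_{2s}$ has
the form \eqref{family}, so the chaotic states have density one at $\psi_{2s}$.

\section{Trajectories associated with a superposition of Dirac eigenfunctions}

The spin term in Eq.~\eqref{law} comes from the Dirac current, so it is natural
to ask whether the chaos is present in the relativistic theory. In this section
$\hbar=m=c=1$, the potential is $-\alpha/r$ with $0<\alpha<1$, and the velocity
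is ${\bf j}/\Psi^\dagger\Psi$. If $\Psi$ has upper and lower two-spinors
$\Psi_1$ and $\Psi_2$, then
${\bf j}=2\Rea(\Psi_1^\dagger\boldsymbol\sigma\Psi_2)$, where
$\boldsymbol\sigma$ denotes the Pauli matrices.

Every state of the ground level is a rotated spin-up state and has circular
orbits \cite{CV03}. The next level consists of the degenerate $2S_{1/2}$ and
$2P_{1/2}$ states
\[
\Psi_S=\begin{pmatrix}g_S\,\chi\\-if_S\,\sigma_r\chi\end{pmatrix},\qquad
\Psi_P=\begin{pmatrix}g_P\,\sigma_r\eta\\-if_P\,\eta\end{pmatrix},
\]
where $\chi,\eta\in\mathbb C^2$ and $\sigma_r=\boldsymbol\sigma\cdot\hat r$. Put
$\gamma=\sqrt{1-\alpha^2}$, $N=\sqrt{2+2\gamma}$, $\nu=\sqrt{(2-N)/(2+N)}$,
$\xi=2\alpha r/N$ and $G=\xi^{\gamma-1}e^{-\xi/2}$. The energy is $E=N/2$, and
the radial functions are \cite{BeSa}
\begin{equation}\label{dradial}
\begin{aligned}
g_S&=G\,[N(N-1)-\xi],& f_S&=-\nu G\,[(N+2)(N-1)-\xi],\\
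g_P&=G\,[(N-2)(N+1)-\xi],& f_P&=-\nu G\,[N(N+1)-\xi].
\end{aligned}
\end{equation}
With $E_\pm=E\pm1+\alpha/r$, they satisfy
\begin{equation}\label{dode}
g_S'=E_+f_S,\quad f_S'+\frac2rf_S=-E_-g_S,\quad
g_P'+\frac2rg_P=E_+f_P,\quad f_P'=-E_-g_P .
\end{equation}

\begin{theorem}\label{dirac}
Let $\chi=(1,0)$, and let $\eta=(\eta_1,\eta_2)$ with $\Ima\eta_1\neq0$ and
$\eta_2\neq0$. For all sufficiently small $\eps>0$, the Dirac eigenstate
$\Psi_S+\eps\Psi_P$ is chaotic.
\end{theorem}

\begin{proof}
Let $\bb=\Ima(\chi^\dagger\boldsymbol\sigma\eta)
=(\Ima\eta_2,-\Rea\eta_2,\Ima\eta_1)$, and put
\[
U=g_Sf_P-f_Sg_P,\qquad V=g_Sf_P+f_Sg_P .
\]
The identities
$\boldsymbol\sigma\sigma_r=\hat r+i\hat r\times\boldsymbol\sigma$ and
$\sigma_r\boldsymbol\sigma\sigma_r=2\hat r\sigma_r-\boldsymbol\sigma$ give
\[
{\bf j}=-2g_Sf_S\,\bk\times\hat r
+2\eps\,[\,V\bb+(U-V)(\bb\cdot\hat r)\hat r\,]+O(\eps^2).
\]
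From \eqref{dradial}, $U=4\nu G^2(\xi-\xi_1)$ with $\xi_1=N^2-1$. From
\eqref{dode}, $(r^2U)'=2rV$.

We work in the region $\xi>\xi_1$ and set
$d\tau=2\eps b_3U\,dt/\Psi^\dagger\Psi$. The equations of motion have the form
\eqref{spherical}, with $p=\bb_\perp/b_3$, $q=\Lambda'p$ and
$\Lambda'=V/(rU)=\frac12(\log r^2U)'$. Explicitly,
\[
\Lambda=\gamma\log\xi-\frac\xi2+\frac12\log(\xi-\xi_1),\qquad
\Omega=-\frac{g_Sf_S}{b_3\,rU}
=\text{const}\cdot\frac{[\xi-N(N-1)]\,[\xi-(N+2)(N-1)]}{\xi\,(\xi-\xi_1)} .
\]
Condition (a) of Proposition \ref{radial} is evident. Since $N>1$, we have
$N(N-1)<\xi_1<(N+2)(N-1)$. Thus $\Omega$ has one zero in the region, and it is
simple. Moreover $\Omega$ has a simple pole at $\xi_1$ and a nonzero limit at
infinity, which gives (b). At the zero, $f_S=0$, so $\Lambda'=1/r$ and
$q\neq0$. This is (c).
\end{proof}

\section{Trajectories associated with a random superposition of hydrogenic
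eigenfunctions}

We return to Eq.~\eqref{law}. The states of Theorem \ref{main} lie close to a
particular regular state. In a highly excited shell, no such restriction is
needed.

\begin{theorem}\label{random}
Let $\psi$ be uniformly distributed on the unit sphere of the $n$th shell. The
probability that $\psi$ is chaotic tends to $1$ as $n\to\infty$.
\end{theorem}

We first construct one chaotic solution of the Helmholtz equation. We then
deduce that Berry's random wave \cite{Be} is almost surely chaotic, and show
that $\psi$ converges locally to that wave. The passage from one stable example
to an almost sure statement is due to Nazarov and Sodin \cite{NS}. It was
applied to horseshoes of Beltrami fields by Enciso, Peralta-Salas and
Romaniega \cite{EPR}.

\begin{proof}
{\em Step 1: a chaotic harmonic polynomial.}
Let $A=1+z^2-\varrho^2/4$ and $Q=z+q_0$, and consider the harmonic polynomial
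\begin{equation}\label{cubic}
\Pi=(x-iy)(A+i\eps z)+\eps\kappa Q,
\end{equation}
where the real constants $q_0$ and $\kappa$ will be chosen below. We have
$\Pi=(x-iy)P$ with $P=A+\eps(iz+\kappa Qe^{i\phi}/\varrho)$. Use $(\varrho,z)$
as slow variables and set $d\tau=\eps\,dt/|P|^2$. By \eqref{factors} and
\eqref{current}, the field $\bv[\Pi]$ takes the form \eqref{slowfast}, with
\[
\bar F=A\nabla z-z\nabla A=\Big(\frac{\varrho z}2,\ 1-z^2-\frac{\varrho^2}4\Big),
\qquad
\tilde F=\frac{\kappa\sin\phi}{\varrho}
\Big(A\nabla z-Q\nabla A-\frac{2AQ}{\varrho}\nabla\varrho\Big),
\]
\[
\Omega=\frac A2-\frac{2A^2}{\varrho^2}
=(1+z^2)\Big(1-\frac W4\Big)\Big(1-\frac2W\Big),\qquad
W=\frac{\varrho^2}{1+z^2}.
\]
The averaged system has the first integral $I=\varrho^4(1-z^2-\varrho^2/6)$.
For small $I>0$ the level curve is a periodic orbit, which meets $z=0$ at two
points, with $W$ near $0$ and near $6$. Along it,
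\[
\frac{d\log W}{d\tau}=\frac{z\,(3z^2+\varrho^2/2-1)}{1+z^2},
\]
which has the sign of $z$ whenever $W\geq2$. Hence there are exactly four
crossings, two on $W=2$ and two on $W=4$, and all are transversal.

Let $\Theta(I)=\oint\Omega\,d\tau$. As $I\to0$, the part of the orbit in
$\varrho\geq1$ converges to a compact arc without equilibria, so it makes a
bounded contribution. In $\varrho\leq1$ we have $\Omega\leq-3/4$. The time spent
there tends to infinity, because $|d\log\varrho/d\tau|\leq1/2$ and
$\min\varrho\to0$. Thus $\Theta\to-\infty$. Since $\Theta$ is analytic, we can
fix an arbitrarily small $I_0$ with $\Theta'(I_0)\neq0$.

The crossings on $W=2$ have $z=\pm z_*$, where $z_*^2\to1/2$ as $I_0\to0$. We
may therefore assume that $3z_*^2>1$. On $W=2$, where $A=\varrho^2/4$,
\[
\tilde F=\frac{\kappa\sin\phi}{2\varrho}\,\big(0,\ 1-3z^2-4q_0z\big).
\]
Choose $q_0=(3z_*^2-1)/(4z_*)$. Then $\tilde F$ vanishes at the crossing
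$z=-z_*$, which is passive. At $z=z_*$ we have
$\nabla I\cdot\tilde F=2\kappa z_*\varrho^3(3z_*^2-1)\sin\phi$. On $W=4$ we have
$A=0$, so $\tilde F$ is parallel to $\bar F$ and both crossings are passive.

For a small fixed $\kappa>0$, assumption (A) holds, and the crossing $z=z_*$ is
active by the test \eqref{test}. It is the only active crossing, so (C) is the
condition $\Theta'(I_0)\ne0$. By Proposition \ref{criterion}, $\Pi$ is chaotic
for small $\eps$; as before, $K$ contains no zero of $P$. We fix such an
$\eps$.

\medskip\noindent{\em Step 2: the random wave.}
Write $\Pi=\sum_{l\leq3}\Pi_l$, with $\Pi_l$ harmonic and homogeneous of degree
$l$, and let $j_l$ be the spherical Bessel functions. The function
\[
\sum_{l\leq3}(2l+1)!!\,\frac{j_l(\omega r)}{(\omega r)^l}\,\Pi_l(\bx)
\]
solves the Helmholtz equation with wavenumber $\omega$. As $\omega\to0$ it tends
to $\Pi$ in $C^2$ on compact sets, so it is chaotic for small $\omega$. A
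dilation changes Eq.~\eqref{law} only by a constant factor in the time. We thus
obtain a chaotic function $B_*$ that is a finite linear combination of the
$j_l(r)Y_{lm}$.

Berry's wave is $B=\sqrt{4\pi}\sum_{l,m}\zeta_{lm}\,j_l(r)Y_{lm}$, where the
$\zeta_{lm}$ are independent standard complex Gaussians. The series converges
almost surely in $C^2$ on compact sets, and the covariance is
$\sin|\bx-\bx'|/|\bx-\bx'|$. Let ${\cal U}_L$ be the set of $C^2$ functions on
the ball $|\bx|\leq L$ that are chaotic with $K$ in the interior of the ball.
This set is open, and it contains $B_*$ for large $L$.

With positive probability, a sufficiently remote tail of the series is small
on the ball. Independently, and with positive probability, the remaining finite
sum is close to $B_*$. Hence the event that $B\in{\cal U}_L$ for some $L$ has
positive probability. This event is invariant under translations. A stationary
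Gaussian field whose covariance tends to zero at infinity is mixing, and so
ergodic. The event therefore has probability one, that is,
\begin{equation}\label{berry}
\lim_{L\to\infty}\operatorname{Prob}(B\in{\cal U}_L)=1 .
\end{equation}

\medskip\noindent{\em Step 3: the local limit of the shell.}
Normalization does not affect $\bv[\psi]$, so we may take
$\psi=\sum_{l,m}\zeta_{lm}\psi_{nlm}$. Its covariance is given by a known sum
rule \cite{Bl,CEBC}, obtained from the residue of the Hostler--Pratt Green
function \cite{HP}:
\begin{equation}\label{sumrule}
\sum_{l,m}\psi_{nlm}(\bx)\psi_{nlm}^*(\bx')
=\frac{u_n(X)u_n'(Y)-u_n'(X)u_n(Y)}{4\pi(X-Y)},\qquad
X,Y=\frac{r+r'\pm|\bx-\bx'|}{2}.
\end{equation}
Here $u_n=\sqrt{4\pi}\,r\psi_{n00}$ satisfies $u_n''+(2/r-1/n^2)u_n=0$.

Put $U_n(s)=u_n(n^2+ns)/C_n$, with $C_n>0$ chosen so that
$U_n(0)^2+U_n'(0)^2=1$, and define
\[
B_n(\bx)=\sqrt{4\pi}\,n\,C_n^{-1}\,\psi(n^2\bk+n\bx).
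\]
By \eqref{sumrule}, the covariance of $B_n$ is
\[
\frac{U_n(s_1)U_n'(s_2)-U_n'(s_1)U_n(s_2)}{s_1-s_2},
\]
where $s_1-s_2=|\bx-\bx'|$, and $s_1,s_2$ are bounded uniformly in $n$ for
bounded $\bx,\bx'$. Now $U_n''+[2/(1+s/n)-1]U_n=0$. Every subsequence therefore
has a further subsequence along which $U_n\to\sin(s+\beta)$ in $C^2$ on compact
sets, for some $\beta$. Whatever the value of $\beta$, the covariance tends to
$\sin|\bx-\bx'|/|\bx-\bx'|$. So it converges to that of $B$, locally uniformly,
along the full sequence.

Furthermore, $\nabla^2B_n+(2/|\bk+\bx/n|-1)B_n=0$, and the coefficient tends
smoothly to $1$ on compact sets. For large $n$, interior elliptic estimates
bound the $C^3$ norm of $B_n$ on $|\bx|\le L$ by a fixed multiple of its $L^2$
norm on $|\bx|\leq2L$. The mean square of the latter is bounded. The laws of the
Gaussian fields $B_n$ are thus tight in $C^2$ on $|\bx|\leq L$, and converge to
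the law of $B$. Since ${\cal U}_L$ is open,
\[
\liminf_{n\to\infty}\operatorname{Prob}(\psi\text{ is chaotic})\geq
\liminf_{n\to\infty}\operatorname{Prob}(B_n\in{\cal U}_L)\geq
\operatorname{Prob}(B\in{\cal U}_L).
\]
Letting $L\to\infty$ and using \eqref{berry} proves the theorem.
\end{proof}

The probabilities in Theorems \ref{main} and \ref{random} refer to the choice
of the state. For a given chaotic state, the invariant sets constructed here
may have zero volume. Whether the chaotic trajectories also carry positive
$|\psi|^2$-probability is not decided by our arguments.

\end{document}
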